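\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\ACof}{\mathsf{ACof}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\m}{\mathrm{m}}
\DeclareMathOperator{\Ho}{\mathsf{Ho}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\colim}{\mathsf{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
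\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\title{\Large\textsc{When homotopy idempotent functors yield full model categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona proved that a homotopy idempotent functor on a model category always has an associated Bousfield localization among right semimodel categories. We determine when this localization is a full model category. The answer is a solution set condition, and it holds for all bounded functors on bounded model categories, with no properness assumption. As an application, we answer a question of May and Ponto: the Hurewicz and the mixed model structures on spaces have left Bousfield localizations at every set of maps, as model categories. We also show that the size restriction cannot be dropped. For locally presentable categories, dropping it is equivalent to the weak Vop\v{e}nka principle.
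\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Bousfield and Friedlander \cite[Theorem A.7]{BF} turns a homotopy idempotent functor $L$ into a left Bousfield localization, provided that the model category is proper and that $L$-equivalences are stable under certain pullbacks. Carmona \cite[Theorem A]{Car} removed both hypotheses. The price is that his localization is only a right semimodel category: a map is known to factor as an acyclic cofibration followed by a fibration only when its target is fibrant. We show that, if one starts with a model category, the only obstruction to the missing factorizations is one of size.

Given a class of maps $\W$, a \emph{solution set} at $X\to Y$ is a set of factorizations $X\to Z_i\to Y$ with $X\to Z_i$ in $\W$, such that any factorization whose first map is a cofibration in $\W$ maps to one of them.

\begin{maintheorem}[Theorems \ref{thm:BF} and \ref{thm:bounded}]\label{A}
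Let $\M$ be a model category and $\id\Rightarrow L$ a pointed homotopy idempotent functor. The left Bousfield localization of $\M$ at $L$-equivalences exists as a model category if and only if $L$-equivalences have a solution set at every map. This is always the case when $\M$ and $L$ are bounded.
\end{maintheorem}

Boundedness is defined in Section \ref{sec:BF}. It is a condition on the size of functors and implies no exactness. Accessible model categories and accessible functors on them are bounded. So are the Hurewicz and mixed model structures on compactly generated weak Hausdorff spaces, a category which is not locally presentable.

The first half of Theorem \ref{A} comes from a version of Smith's recognition theorem that holds for localizations of arbitrary model categories.

\begin{maintheorem}[Theorem \ref{thm:smith}]\label{B}
Let $\M$ be a model category and $\W$ a class of maps which contains the equivalences, is closed under retracts and satisfies 2-out-of-3. The left Bousfield localization with equivalences $\W$ exists as a model category if and only if the cofibrations in $\W$ are closed under cobase change and transfinite composition, and $\W$ has a solution set at every map.
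\end{maintheorem}

No object of $\M$ is assumed to be small. The factorizations are nevertheless built in $\omega$ steps, because 2-out-of-3 does the work that smallness does in the small object argument.

May and Ponto asked whether the Hurewicz and the mixed model structures on spaces can be localized at sets of maps \cite[Remark 19.5.7]{MP}. Carmona obtained these localizations as right semimodel categories \cite[Theorem C]{Car} and left the question open for model categories. We settle it.

\begin{maintheorem}[Theorems \ref{thm:top} and \ref{thm:topright}]\label{C}
The Hurewicz and the mixed model structures on topological spaces have left Bousfield localizations at every set of maps, as model categories. The Hurewicz structure also has right Bousfield localizations at every set of spaces. For the Hurewicz structure, this holds whether mapping spaces are compared up to weak equivalence or up to homotopy equivalence.
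\end{maintheorem}

One would like to have Theorem \ref{A} with no size condition at all. That statement is false, and for locally presentable categories we can say exactly what it costs.

\begin{maintheorem}[Theorems \ref{thm:counter} and \ref{thm:wvp}]\label{D}
There is a bounded model category, with all objects fibrant and cofibrant, and a pointed homotopy idempotent functor on it whose localization is not a model category. Moreover, the weak Vop\v{e}nka principle holds if and only if every pointed homotopy idempotent functor on every locally presentable model category yields a model category. It is enough to test the Hurewicz structure on chain complexes of abelian groups.
\end{maintheorem}

One case remains undecided. For unbounded functors on \emph{combinatorial} model categories we obtain the localization under the weak Vop\v{e}nka principle, and we do not know whether a set-theoretic hypothesis is needed there.

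\paragraph{Relation to other works.}
The properness assumptions in \cite{BF} were weakened by Bousfield \cite{Bou01} and Stanculescu \cite{Sta}, and Chorny and Rosick\'y gave a class-combinatorial version \cite[Theorem 3.14]{CR}. All of these keep a pullback axiom. The lifting characterization in Proposition \ref{prop:test} is taken from \cite{Sta} and \cite[Section 3]{Car}. For an accessible functor on a combinatorial model category, Theorem \ref{A} can be deduced from that characterization and Smith's theorem \cite[Theorem 1.7]{Bek}. Henry \cite{Hen} localizes accessible model categories at sets of maps, obtaining semimodel categories in general. His methods and Smith's need local presentability.

Theorem \ref{B} is a homotopical counterpart of Bousfield's solution set criterion for orthogonal factorization systems \cite{Bou77}, and is close in spirit to the general adjoint functor theorem for $\infty$-categories \cite{NRS}. For ordinary categories, the passage from a reflection to a factorization system was studied by Cassidy, H\'ebert and Kelly \cite{CHK}. Our proof of the bounded case adapts the classical construction of final coalgebras by bisimulation \cite{AM,Barr}.

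A localization functor for spaces up to homotopy equivalence was constructed in Halperin's unpublished thesis (see \cite[Section 1.B]{Far}), on which \cite{Car} relies. We give an independent construction, using the lifting argument for free algebras from the theory of algebraic weak factorization systems \cite{BG}. Right localizations without cofibrant generation, for simplicial mapping spaces, appear in \cite{CI}.

Under Vop\v{e}nka's principle, left proper combinatorial simplicial model categories can be localized at any class of maps \cite{CC}. Under the weak principle, Casacuberta and Guti\'errez \cite{CG} obtain such localizations as right semimodel categories when all objects are cofibrant, and they prove that the principle is equivalent to the existence of the \emph{reflections}. In Theorem \ref{D} the reflection is given, even as a point-set functor, and what fails is the model structure. Our counterexamples use Prze\'zdziecki's embedding of graphs into abelian groups \cite{Prz}. The idea of playing the ordinals against a descending chain of graphs comes from the non-reflective classes in \cite[Chapter 6]{AR}.

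\paragraph{Outline.}
Section \ref{sec:basics} fixes terminology. Theorem \ref{B} is proved in Section \ref{sec:smith} and Theorem \ref{A} in Section \ref{sec:BF}. Section \ref{sec:unbounded} deals with unbounded functors and proves Theorem \ref{D}. Section \ref{sec:app}, which does not depend on Section \ref{sec:unbounded}, contains Theorem \ref{C}.

\paragraph{Conventions:}
We work in G\"odel--Bernays set theory with global choice. Categories are locally small. Model categories are bicomplete, and their factorizations need not be functorial. We write $\Cof$, $\Eq$, $\Fib$ for the three classes of maps, and \emph{llp}, \emph{rlp} for the left and right lifting properties.

\section{Basics on localizing classes}\label{sec:basics}

Throughout, $\M$ is a model category.

\paragraph{Factorizations.}
Given a map $X\to Y$, let $X/\M/Y$ be the category of its factorizations $X\to Z\to Y$, which we name by their middle object. It is a model category whose three classes are those of $\M$. A factorization $Z$ is cofibrant if $X\to Z$ is a cofibration, and fibrant if $Z\to Y$ is a fibration.

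\begin{lem}\label{lem:zigzag}
A commutative square from a cofibration $A\to B$ to a fibration $E\to F$ has a diagonal if and only if there is a map $B\to E$ in $\Ho(A/\M/F)$.
\end{lem}
\begin{proof}
A diagonal is a map $B\to E$ in $A/\M/F$. In that category $B$ is cofibrant and $E$ is fibrant, so every map $B\to E$ in the homotopy category has a representative.
\end{proof}

\paragraph{Localizing classes.}
Let $\W\supseteq\Eq$ be a class of maps which is closed under retracts and satisfies 2-out-of-3. We put
\[
\ACof_\W=\Cof\cap\W,\qquad \Fib_\W=(\ACof_\W)^{\boxslash},\qquad \M_\W=(\M,\Cof,\W,\Fib_\W).
\]
We say that the left Bousfield localization \emph{exists as a model category} if $\M_\W$ is a model category.

\begin{defn}\label{def:solution}
Let $\W$ be as above.
\begin{itemize}
\item $\W$ is \emph{localizing} if $\ACof_\W$ is closed under cobase change and transfinite composition.
\item A \emph{$\W$-factorization} of $X\to Y$ is a factorization $Z$ such that $X\to Z$ is in $\W$.
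\item A \emph{solution set} for $\W$ at $X\to Y$ is a set of $\W$-factorizations such that every cofibrant $\W$-factorization maps to one of them in $X/\M/Y$.
\end{itemize}
\end{defn}

\paragraph{Sequences.}
We use the projective model structure on sequences $Z_0\to Z_1\to\cdots$ \cite[Section 5.1]{Hov}. Equivalences and fibrations are defined levelwise. A map $Z_\bullet\to Z'_\bullet$ is a cofibration if its \emph{corner maps}
\[
Z_0\to Z'_0,\qquad Z'_n\sqcup_{Z_n}Z_{n+1}\to Z'_{n+1}\quad(n\geq0)
\]
are cofibrations. It is then a levelwise cofibration. The induced map on colimits is a countable composite of cobase changes of the corner maps.

\begin{lem}\label{lem:seq}
Let $\W$ be a localizing class and $Z_\bullet\to Z'_\bullet$ a map of sequences which is levelwise in $\W$.
\begin{enumerate}
\item[(i)] If it is a cofibration, its corner maps and its colimit are in $\ACof_\W$.
\item[(ii)] If it is a map between cofibrant sequences in $X/\M$, its colimit is in $\W$.
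\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $Z_{n+1}\to Z'_n\sqcup_{Z_n}Z_{n+1}$ is a cobase change of $Z_n\to Z'_n$, so it is in $\W$. By 2-out-of-3 the corner maps are in $\ACof_\W$, and hence so is the colimit.

(ii) Factor the map as a cofibration followed by a levelwise acyclic fibration. Part (i) applies to the first factor. The colimit of the second is an equivalence by Ken Brown's lemma.
\end{proof}

\section{Left Bousfield localization \`a la Smith}\label{sec:smith}

\begin{thm}\label{thm:smith}
Let $\W\supseteq\Eq$ be closed under retracts and satisfy 2-out-of-3. Then $\M_\W$ is a model category if and only if $\W$ is localizing and has a solution set at every map.
\end{thm}

In the next two statements, $\W$ is localizing and has a solution set at every map. The first is the usual way of using a solution set.

\begin{lem}\label{lem:plus}
Every map $A\to Y$ has a cofibrant $\W$-factorization $A^+$ with the following property. If $j\colon B\to C$ and $B\to A$ are maps over $Y$ and $j\in\ACof_\W$, then the composite $B\to A\to A^+$ extends along $j$ to a map $C\to A^+$ over $Y$.
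\end{lem}
\begin{proof}
Take a solution set at $A\to Y$ and replace each member by a cofibrant one that maps to it by an acyclic fibration. By lifting, the result is still a solution set. Let $A^+$ be the coproduct of its members in $A/\M/Y$. The map $A\to A^+$ is a transfinite composite of cobase changes of maps in $\ACof_\W$, so it is in $\ACof_\W$. In the situation of the statement, $A\sqcup_BC$ is a cofibrant $\W$-factorization of $A\to Y$, so it maps to $A^+$.
\end{proof}

Given $X\to Y$, define objects over $Y$ by
\[
T_0=X,\qquad T_{n+1}=T_n^+,\qquad T_\omega=\colim_nT_n.
\]
Factor $T_\omega\to Y$ as an acyclic cofibration $T_\omega\to T$ followed by a fibration $T\to Y$ of $\M$. All the maps $T_n\to T$ are in $\ACof_\W$.

\begin{prop}\label{prop:retraction}
Every map $j\colon T\to Z$ over $Y$ which is in $\ACof_\W$ has a retraction over $Y$.
\end{prop}
\begin{proof}
We cannot filter $Z$ by small pieces, but we can filter an equivalent object. Factor the map from $T_\bullet$ to the constant sequence at $Z$ as a cofibration $T_\bullet\to Z_\bullet$ followed by a levelwise acyclic fibration. Each $T_n\to Z$ is in $\W$, hence so is $T_n\to Z_n$. By Lemma \ref{lem:seq}(i), the corner maps of $T_\bullet\to Z_\bullet$ are in $\ACof_\W$.

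We construct maps $r_n\colon Z_n\to T_{n+1}$ over $Y$ which extend $T_n\to T_{n+1}$ and are compatible as $n$ varies. Lemma \ref{lem:plus}, applied to $T_0\to Z_0$, gives $r_0$. Given $r_n$, consider
\[
\begin{tikzcd}[column sep=large]
Z_n\sqcup_{T_n}T_{n+1}\ar[r,"{(r_n,\id)}"]\ar[d]&T_{n+1}\ar[d]\\
Z_{n+1}\ar[r,dashed,"r_{n+1}"']&T_{n+1}^+=T_{n+2}.
\end{tikzcd}
\]
The left map is in $\ACof_\W$, so Lemma \ref{lem:plus} provides $r_{n+1}$. With $Z_\omega=\colim_n Z_n$, we obtain a retraction $r\colon Z_\omega\to T_\omega$ over $Y$ of the map $T_\omega\to Z_\omega$.

Each $Z_n\to Z_{n+1}$ is a cofibration, being a cobase change of $T_n\to T_{n+1}$ followed by a corner map. It is also an equivalence, since both objects map to $Z$ by equivalences. Hence $Z_0\to Z_\omega$ is an acyclic cofibration and $Z_\omega\to Z$ is an equivalence.

Put $Z'=Z_\omega\sqcup_{T_\omega}T$. The map $Z_\omega\to Z'$ is an acyclic cofibration, so $Z'\to Z$ is an equivalence. We have found a zigzag
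\[
Z\xleftarrow{\ \sim\ }Z'\xrightarrow{(r,\id)}T
\]
in $T/\M/Y$. As $j$ is a cofibration and $T\to Y$ is a fibration, Lemma \ref{lem:zigzag} gives the retraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smith}]
\textit{Necessity.} In a model category, acyclic cofibrations are closed under cobase change and transfinite composition. A factorization as a map in $\ACof_\W$ followed by one in $\Fib_\W$ is a one-element solution set, by lifting.

\textit{Lifting axioms.} One of them holds by definition of $\Fib_\W$. For the other, we check that $\Fib_\W\cap\W$ is the class of acyclic fibrations of $\M$. These clearly belong to $\Fib_\W\cap\W$. Conversely, factor $p\in\Fib_\W\cap\W$ as a cofibration followed by an acyclic fibration. The cofibration is in $\W$, so it has the llp against $p$, and $p$ is a retract of the acyclic fibration.

\textit{Factorization axioms.} One of them is inherited from $\M$. For the other, take $X\to T\to Y$ as above. The first map is in $\ACof_\W$. Given a square from $B\to C$ in $\ACof_\W$ to $T\to Y$, apply Proposition \ref{prop:retraction} to $T\to T\sqcup_BC$. The retraction gives a diagonal, so $T\to Y$ is in $\Fib_\W$.

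The retract and 2-out-of-3 axioms are clear.
\end{proof}

\begin{rem}\label{rem:dual}
Since nothing was assumed about $\M$, the theorem applies to $\M^{\mathrm{op}}$. Thus the right Bousfield localization with equivalences $\W$ exists as a model category if and only if two conditions hold. First, $\Fib\cap\W$ is closed under base change and limits of transfinite towers. Second, each $X\to Y$ has a set of factorizations $Z_i$, with $Z_i\to Y$ in $\W$, such that every factorization with second map in $\Fib\cap\W$ receives a map from some $Z_i$.
\end{rem}

\section{Bousfield localization \`a la Bousfield--Friedlander}\label{sec:BF}

Following \cite{Car}, a pointed homotopy idempotent functor is also called a \emph{BF-reflector}. It consists of a functor $L\colon\M\to\M$ that preserves equivalences and a natural transformation $\eta\colon\id\Rightarrow L$ such that $L\eta$ and $\eta L$ are natural equivalences. A map $f$ is an \emph{$L$-equivalence} if $Lf$ is an equivalence, and an object $Z$ is \emph{local} if $\eta_Z$ is an equivalence. We write $\Eq_L$ for the class of $L$-equivalences and $\M_L$ for $\M_{\Eq_L}$. This is the structure studied in \cite[Theorem A]{Car}. In particular, its fibrant objects are the fibrant local objects of $\M$.

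The class $\Eq_L$ consists of the maps inverted by the composite of $L$ with $\M\to\Ho\M$. So it is closed under retracts and satisfies 2-out-of-6. It contains $\Eq$ and the maps $\eta_Z$. Local objects are closed under equivalences and include the objects $LZ$.

\paragraph{The criterion for BF-reflectors.}

\begin{thm}\label{thm:BF}
Let $L$ be a BF-reflector on a model category $\M$. Then $\M_L$ is a model category if and only if $\Eq_L$ has a solution set at every map.
\end{thm}

A \emph{test square} for a map $X\to Z$ is a commutative square
\[
\begin{tikzcd}
X\ar[r]\ar[d]&N\ar[d]\\
Z\ar[r]&V
\end{tikzcd}
\]
whose horizontal maps are $L$-equivalences and where $N\to V$ is a fibration between fibrant local objects. A \emph{standard} test square is obtained by choosing an equivalence $LZ\to V$ with $V$ fibrant, and factoring $LX\to V$ as an equivalence $LX\to N$ followed by a fibration.

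\begin{prop}[Cf.\ \cite{Sta,Car}]\label{prop:test}
If a test square for a map has a diagonal, then the map is an $L$-equivalence. A cofibration is an $L$-equivalence if and only if it has the llp against all fibrations between fibrant local objects.
\end{prop}
\begin{proof}
The first claim is 2-out-of-6 for $X\to Z\to N\to V$. It implies the ``if'' part of the second.

Let $A\to B$ be a cofibration in $\Eq_L$, let $E\to F$ be a fibration between fibrant local objects, and take a square from the first to the second. Choose a standard test square $N\to V$ for $E\to F$. The zigzag
\[
B\to LB\xleftarrow{\ \sim\ }LA\to LE\to N
\]
lies in $A/\M/V$. By Lemma \ref{lem:zigzag} there is a map $B\to N$ in $A/\M/V$, and hence a map $B\to N\times_VF$ in $A/\M/F$.

Since $E$ and $F$ are local, $E\to N$ and $F\to V$ are equivalences. The base change of an equivalence between fibrant objects along a fibration is an equivalence \cite[Proposition 13.1.2]{Hir}. Therefore $N\times_VF\to N$ and $E\to N\times_VF$ are equivalences. A second application of Lemma \ref{lem:zigzag} gives the diagonal $B\to E$.
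\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BF}]
By Proposition \ref{prop:test}, $\Cof\cap\Eq_L$ is defined by a left lifting property. So $\Eq_L$ is localizing, and Theorem \ref{thm:smith} applies.
\end{proof}

\paragraph{Bounded functors.}
We now introduce a size condition which guarantees solution sets.

\begin{defn}
A functor $\mathcal C\to\Set$ is \emph{bounded} if it is a quotient of a subfunctor of a small coproduct of representable functors. A functor $F\colon\mathcal C\to\mathcal D$ is \emph{bounded} if $\Hom(D,F-)$ is bounded for every object $D$.
\end{defn}

\begin{lem}\label{lem:bounded}
The following hold for functors between cocomplete categories.
\begin{enumerate}
\item[(i)] Bounded $\Set$-valued functors are closed under subfunctors, quotients, small coproducts and small products.
\item[(ii)] Composites of bounded functors are bounded.
\item[(iii)] Constant functors and right adjoints are bounded. A functor into an arrow category is bounded if its source and target components are.
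\item[(iv)] Accessible functors between locally presentable categories are bounded.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A subquotient of a subquotient is a subquotient. Products of representables are representable, and products distribute over coproducts.

(ii) If $H$ is a subquotient of $\coprod_i\Hom(D_i,-)$, then $HF$ is a subquotient of $\coprod_i\Hom(D_i,F-)$. Now use (i).

(iii) The initial object represents the constant functor with value a point. For a right adjoint $F$, the functor $\Hom(D,F-)$ is representable. A set of commutative squares is a subset of a product of two hom-sets.

(iv) Choose $\lambda$ such that the source is locally $\lambda$-presentable and $\Hom(D,F-)$ preserves $\lambda$-filtered colimits. This functor is then a quotient of a small coproduct of functors represented by $\lambda$-presentable objects.
\end{proof}

\begin{defn}\label{def:boundedM}
A model category $\M$ is \emph{bounded} if it satisfies two conditions.
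\begin{enumerate}
\item[(a)] There are a set of objects $\mathcal G$ and a class of epimorphisms $\mathcal E$ such that:
\begin{itemize}
\item $\mathcal E$ contains the regular epimorphisms and the evaluation maps $\coprod_{G\to Z,\,G\in\mathcal G}G\to Z$;
\item $\mathcal E$ is closed under composition, and $gf\in\mathcal E$ implies $g\in\mathcal E$;
\item every object has only a set of $\mathcal E$-quotients, up to isomorphism.
\end{itemize}
\item[(b)] There is a functorial factorization of maps $f$ as an equivalence followed by a fibration whose middle object $K(f)$ is a bounded functor of $f$.
\end{enumerate}
\end{defn}

\begin{exs}\label{ex:bounded}
Condition (a) holds, with $\mathcal E$ the class of all epimorphisms, in any co-wellpowered category with a separating set. This includes locally presentable categories \cite[Theorem 1.58]{AR}. By Lemma \ref{lem:bounded}(iv), accessible model categories, and in particular combinatorial ones, are bounded.

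In compactly generated weak Hausdorff spaces, (a) holds with $\mathcal G=\{*\}$ and $\mathcal E$ the surjections. The mapping path space $K(X\to Y)=X\times_YY^I$ is right adjoint to $D\mapsto(D\to D\times I)$. So the Hurewicz, mixed and Quillen model structures are bounded. The same construction gives (b) for the Hurewicz structure on chain complexes.
\end{exs}

\paragraph{Producing solution sets from bounded data.}

\begin{thm}\label{thm:bounded}
If $L$ is a bounded BF-reflector on a bounded model category $\M$, then $\M_L$ is a model category.
\end{thm}
\begin{proof}
Fix $X\to Y$. We show that every cofibrant $\Eq_L$-factorization has a quotient of bounded size which is still an $\Eq_L$-factorization.

\textit{Natural test squares.} For $Z\in X/\M$ put
\[
V(Z)=K(LZ\to *),\qquad N(Z)=K\bigl(LX\to V(Z)\bigr).
\]
These form a standard test square for $X\to Z$, naturally in $Z$. The functor $N\colon X/\M\to\M$ is bounded by Lemma \ref{lem:bounded}.

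Let $UZ=\coprod_{G\in\mathcal G}\Hom(G,Z)$, and call its members \emph{elements} of $Z$. The functor $U$ is faithful, because evaluation maps are epimorphisms. So the functor represented by $C\in X/\M$ is a subfunctor of $Z\mapsto(UZ)^{UC}$. Since $UN$ is bounded, there are a set $\Sigma$ of symbols $\tau$, sets $n_\tau$, and natural partial functions
\[
\tau\colon(UZ)^{n_\tau}\rightharpoonup UN(Z)\qquad(Z\in X/\M)
\]
which are jointly surjective. Naturality means the following. If $\pi\colon Z\to Z'$ is a map under $X$ and $\tau((z_i)_i)$ is defined, then $\tau((\pi z_i)_i)$ is defined and
\begin{equation}\label{eq:natural}
N(\pi)\circ\tau\bigl((z_i)_i\bigr)=\tau\bigl((\pi z_i)_i\bigr).
\end{equation}

\textit{Unfolding elements.} Let $X\to Z\xrightarrow{g}Y$ be a cofibrant $\Eq_L$-factorization. By Proposition \ref{prop:test}, its test square has a diagonal $a\colon Z\to N(Z)$. For each $z\in UZ$ choose a symbol $\tau_z$ and elements $z_i\in UZ$, for $i\in n_{\tau_z}$, with
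\[
az=\tau_z\bigl((z_i)_i\bigr).
\]
Let $\Theta$ be the set of partial functions from the set of finite words in the alphabet $\coprod_\tau n_\tau$ to $\Sigma\times UY$. It does not depend on $Z$. Define $b\colon UZ\to\Theta$ by recursion on the length of words:
\[
b(z)(\emptyset)=(\tau_z,gz),\qquad b(z)(iw)=b(z_i)(w)\quad\text{for }i\in n_{\tau_z},
\]
and $b(z)$ is undefined on all other words. If $b(z)=b(z')$, then
\begin{equation}\label{eq:bisim}
gz=gz',\qquad \tau_z=\tau_{z'},\qquad b(z_i)=b(z'_i)\ \text{ for all }i.
\end{equation}
The first equation shows in particular that $z$ and $z'$ have the same domain in $\mathcal G$.

\textit{The quotient.} Let $\pi\colon Z\to Z'$ be the joint coequalizer of all pairs of elements $z,z'$ with $b(z)=b(z')$. By \eqref{eq:bisim}, $g$ factors through $\pi$, so $\pi$ is a map of factorizations. For such a pair, \eqref{eq:natural} and \eqref{eq:bisim} give
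\[
N(\pi)az=\tau_z\bigl((\pi z_i)_i\bigr)=\tau_{z'}\bigl((\pi z'_i)_i\bigr)=N(\pi)az'.
\]
Hence there is a map $a'\colon Z'\to N(Z')$ with $a'\pi=N(\pi)a$. Test squares are natural and $\pi$ is an epimorphism, so $a'$ is a diagonal of the test square of $X\to Z'$. By Proposition \ref{prop:test}, $Z'$ is an $\Eq_L$-factorization.

\textit{Counting.} For $\theta\in b(UZ)$, let $G_\theta$ be the common domain of the elements $z$ with $b(z)=\theta$. The composite $\coprod_{z\in UZ}G_{b(z)}\to Z\to Z'$ is in $\mathcal E$, and it factors through $\coprod_{\theta\in b(UZ)}G_\theta$. So $Z'$ is an $\mathcal E$-quotient of the latter object, which is determined by the subset $b(UZ)\subseteq\Theta$. Thus only a set of objects $Z'$ occur up to isomorphism, and by local smallness only a set of factorizations. They form a solution set, and Theorem \ref{thm:BF} applies.
\end{proof}

\begin{cor}
Every accessible BF-reflector on an accessible model category yields a left Bousfield localization which is a model category. \qed
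\end{cor}

\section{Unbounded BF-reflectors}\label{sec:unbounded}

For a bicomplete abelian category $\A$, let $\Ch(\A)_\h$ be the Hurewicz, or absolute, model structure on unbounded chain complexes \cite[Section 3]{CH}. Its equivalences are the chain homotopy equivalences, and its (co)fibrations are the degreewise split epimorphisms and monomorphisms, respectively the fibrations and the cofibrations. All objects are fibrant and cofibrant, so it is proper.

The \emph{weak Vop\v{e}nka principle} (WVP) states that the opposite of the category of ordinals has no full embedding into the category of graphs, that is, of sets with a binary relation. Its negation is consistent with the usual axioms \cite[Chapter 6]{AR}. Wilson \cite{Wil} proved that WVP is equivalent to the following statement:
\begin{quote}
$(\ast)$ If $(P_\alpha)$ is a sequence of objects of a locally presentable category, indexed by all ordinals, and there are maps $P_\beta\to P_\alpha$ whenever $\alpha\leq\beta$, then there is a map $P_\alpha\to P_\beta$ for some $\alpha<\beta$.
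\end{quote}

\begin{thm}\label{thm:counter}
There are a bicomplete abelian category $\A$, such that $\Ch(\A)_\h$ is bounded, and a BF-reflector on $\Ch(\A)_\h$ whose localization is not a model category.
\end{thm}

\begin{thm}\label{thm:wvp}
The following are equivalent.
\begin{enumerate}
\item[(i)] WVP holds.
\item[(ii)] $\M_L$ is a model category for every BF-reflector $L$ on a model category $\M$ whose underlying category is locally presentable.
\item[(iii)] The same holds for every BF-reflector on $\Ch(\Ab)_\h$.
\end{enumerate}
\end{thm}

Both counterexamples come from one construction.

\paragraph{BF-reflectors from gaps.}

\begin{defn}
A \emph{gap} in a bicomplete abelian category $\A$ consists of an object $G$ and, for each ordinal $\alpha$, an object $N_\alpha$ and maps $O_\alpha\to G$ and $P_\alpha\to G$, such that:
\begin{enumerate}
\item[(g1)] $\Hom(N_\alpha,G)\neq0$;
\item[(g2)] every map $N_\alpha\to G$ factors through $O_\beta\to G$ if $\alpha\leq\beta$, and through $P_\beta\to G$ if $\alpha\geq\beta$;
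\item[(g3)] every composite $N_\alpha\to O_\beta\to G$ is zero if $\alpha>\beta$, and every composite $N_\alpha\to P_\beta\to G$ is zero if $\alpha<\beta$.
\end{enumerate}
\end{defn}

Fix a gap and let $c_\beta\colon O_\beta\oplus P_\beta\to G$ be the sum of the given maps. We call $\varphi\colon A\to G$ \emph{deep} if it factors through every $c_\beta$. By (g2), all maps $N_\alpha\to G$ are deep.

\begin{lem}\label{lem:deep}
If $\varphi\colon A\to G$ is deep, there is an ordinal $\alpha_0$ such that $\varphi u=0$ for all $\alpha>\alpha_0$ and all $u\colon N_\alpha\to A$.
\end{lem}
\begin{proof}
For each $\beta$ we can write $\varphi=\varphi'+\varphi''$, where $\varphi'$ factors through $O_\beta$ and $\varphi''$ through $P_\beta$. As $\Hom(A,G)$ is a set, a single pair $(\varphi',\varphi'')$ works for a proper class of ordinals $\beta$. Let $\alpha_0$ be one of them and let $\alpha>\alpha_0$. By (g3), $\varphi'u=0$. Using an ordinal $\beta>\alpha$ in the class, (g3) also gives $\varphi''u=0$.
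\end{proof}

\begin{lem}\label{lem:rho}
There are a functor $\rho\colon\A\to\A$, not necessarily additive, and a natural transformation $\varepsilon\colon\rho\Rightarrow\id$ such that:
\begin{enumerate}
\item[(i)] each $\varepsilon_{N_\alpha}$ has a section;
\item[(ii)] if $\varphi\colon A\to G$ satisfies $\varphi=\varphi\varepsilon_As$ for some $s\colon A\to\rho A$, then $\varphi$ is deep.
\end{enumerate}
\end{lem}
\begin{proof}
Choose once and for all a lift of each map $N_\alpha\to G$ through each $c_\beta$. We first define a functor $\Gamma\colon\A/G\to\A/G$. Let $\varphi\colon A\to G$.
\begin{itemize}
\item If $\varphi$ is deep, $\Gamma(\varphi)$ is the coproduct in $\A/G$ of the maps $\varphi u$, indexed by the pairs $(\alpha,u\colon N_\alpha\to A)$ with $\varphi u\neq0$. These pairs form a set by Lemma \ref{lem:deep}.
\item Otherwise, let $\beta(\varphi)$ be the least $\beta$ such that $\varphi$ does not factor through $c_\beta$. Then $\Gamma(\varphi)$ is the product in $\A/G$ of the $c_\beta$ with $\beta\leq\beta(\varphi)$.
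\end{itemize}
Let $f\colon\varphi\to\varphi'$ be a map in $\A/G$. If $\varphi'$ is deep, so is $\varphi$, and $\Gamma(f)$ sends the summand $u$ identically to the summand $fu$. If neither is deep, then $\beta(\varphi)\geq\beta(\varphi')$ and $\Gamma(f)$ is the projection. If only $\varphi$ is deep, $\Gamma(f)$ is given on the summand $u$ by the chosen lifts of $\varphi u$. These lifts depend only on $\varphi u$ and $\beta$, so $\Gamma$ preserves composition.

Let $\rho A$ be the product in $\A/A$ of the objects $A\times_G\Gamma(\varphi)$, for $\varphi\in\Hom(A,G)$, and let $\varepsilon_A$ be its structure map. A map $B\to\rho A$ is thus a map $g\colon B\to A$ together with a lift $g_\varphi$ of $\varphi g$ to $\Gamma(\varphi)$ for each $\varphi$. A map $f\colon A\to A'$ sends these data to $fg$ and the lifts $\Gamma(f)g_{\varphi'f}$. This makes $\rho$ a functor and $\varepsilon$ natural.

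(i) We must lift each $\varphi\colon N_\alpha\to G$ to $\Gamma(\varphi)$. Use the zero map if $\varphi=0$, and the summand $u=\id$ otherwise.

(ii) The hypothesis implies that $\varphi$ lifts to $\Gamma(\varphi)$. If $\varphi$ were not deep, it would then factor through $c_{\beta(\varphi)}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:gap}
If $\A$ has a gap, then $\Ch(\A)_\h$ has a BF-reflector whose localization is not a model category.
\end{prop}
\begin{proof}
For a complex $X$, let $Z_nX$ denote its cycles and let $h_nX\colon\A^{\mathrm{op}}\to\Ab$ be the functor $B\mapsto H_n\Hom(B,X)$. If all $h_nX$ vanish, then evaluating at $B=Z_nX$ shows that each $X_{n+1}\to Z_nX$ splits, so $X$ is contractible. Applying this to mapping cones, a chain map is an equivalence if and only if it induces isomorphisms on all $h_n$.

\textit{The functor.} Let $LX$ be the complex
\[
\cdots\to0\to\ker(d,\varepsilon)\to X_1\oplus\rho Z_0X\xrightarrow{(d,\varepsilon)}X_0\to X_{-1}\to\cdots .
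\]
Let $\eta\colon X\to LX$ be the identity in degrees $\leq0$, the inclusion in degree $1$, and $(d,0)$ in degree $2$. Both are natural in $X$.

For an additive functor $F\colon\A^{\mathrm{op}}\to\Ab$, let $IF(B)\subseteq F(B)$ be generated by the images of the maps $F(g)$, where $g\colon B\to B'$ factors through $\varepsilon_{B'}$. Put $\overline F=F/IF$. This is functorial in $F$, and $I\overline F=0$. By naturality of $\varepsilon$, the group $Ih_0X(B)$ is the image of $\Hom(B,\rho Z_0X)$ in $h_0X(B)$. Hence $\eta$ induces natural identifications
\[
h_nLX=h_nX\quad(n<0),\qquad h_0LX=\overline{h_0X},\qquad h_nLX=0\quad(n>0).
\]
It follows that $L$ preserves equivalences and that $L\eta$ and $\eta L$ are equivalences. Moreover, $0\to X$ is an $L$-equivalence if and only if $h_nX=0$ for $n<0$ and $\overline{h_0X}=0$.

\textit{The missing factorization.} Regard objects of $\A$ as complexes in degree $0$. By Lemma \ref{lem:rho}(i), each $0\to N_\alpha$ is an $L$-equivalence, and it is a cofibration. Suppose that $0\to G$ factors as an $L$-equivalence $0\to T$ followed by a fibration $T\to G$ of the localization. Let $A=Z_0T$ and let $\varphi\colon A\to G$ be the induced map. By lifting, every map $N_\alpha\to G$ factors through $\varphi$.

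Since $\overline{h_0T}(A)=0$, we have $\id_A=\varepsilon_As+dt$ for some $s\colon A\to\rho A$ and $t\colon A\to T_1$. As $T\to G$ is a chain map, $\varphi d=0$. So $\varphi=\varphi\varepsilon_As$, and $\varphi$ is deep by Lemma \ref{lem:rho}(ii). Lemma \ref{lem:deep} now gives $\Hom(N_\alpha,G)=0$ for large $\alpha$, contradicting (g1).
\end{proof}

\paragraph{Finding gaps.}
Prze\'zdziecki \cite[Theorem 3.14]{Prz} constructs a functor $F$ from graphs to torsion-free abelian groups which induces isomorphisms
\[
\mathbb Z[\Hom(a,b)]\cong\Hom(Fa,Fb).
\]
Every locally presentable category embeds fully into graphs \cite[Theorem 2.65]{AR}, so it carries such a functor too. For $x\colon Fa\to Fb$, let $\deg x$ be the sum of its coefficients. Degrees multiply under composition. If $1$ is the terminal object, then $\Hom(Fa,F1)$ is infinite cyclic on $t_a=F(a\to1)$, and $t_bx=\deg(x)\,t_a$.

We write $[\alpha]$ for the nonempty graph $(1+\alpha,<)$. There is a map $[\alpha]\to[\beta]$ if and only if $\alpha\leq\beta$.

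\begin{proof}[Proof of Theorem \ref{thm:counter}]
We use a Chu category. An object of $\A$ is a pair of abelian groups $(V,W)$ with a bilinear pairing $V\times W\to\mathbb Q$. A map $(V,W)\to(V',W')$ is a pair $x\colon V\to V'$, $y\colon W'\to W$ with $\langle xv,w'\rangle=\langle v,yw'\rangle$. The forgetful functor to $\Ab\times\Ab^{\mathrm{op}}$ creates limits and colimits and reflects isomorphisms. So $\A$ is bicomplete, abelian and co-wellpowered.

Maps to $(V,W)$ from $(\mathbb Z,\mathbb Q)$, with the multiplication pairing, are the elements of $V$. Maps from $(0,\mathbb Q/\mathbb Z)$ are the characters of $W$. So these two objects form a separating set. It follows that $\Ch(\A)$ is co-wellpowered and has a separating set, and $\Ch(\A)_\h$ is bounded by Examples \ref{ex:bounded}.

Take $F$ on graphs. The map $t_\emptyset$ is nonzero and $F1$ is torsion-free, so there is $\lambda\colon F1\to\mathbb Q$ with $\lambda t_\emptyset\neq0$. Put $\mu_a=\lambda t_a$. It is nonzero for every $a$, since $t_\emptyset$ factors through $t_a$. Define
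\[
X(a,b)=(Fa,Fb),\qquad\langle v,w\rangle=\mu_a(v)\mu_b(w).
\]
A pair $x\colon Fa\to Fa'$, $y\colon Fb'\to Fb$ is a map $X(a,b)\to X(a',b')$ exactly when $\deg x=\deg y$. Call this number the degree of the map. With $G=X(1,\emptyset)$, the degree is an isomorphism $\Hom(X(a,b),G)\cong\mathbb Z$. Put
\[
N_\alpha=X([\alpha],[\alpha]),\qquad O_\alpha=X([\alpha],\emptyset),\qquad P_\alpha=X(1,[\alpha]),
\]
with the maps of degree one to $G$. There is a map $N_\alpha\to O_\beta$ of degree one if $\alpha\leq\beta$, and otherwise all such maps have degree zero. There is a map $N_\alpha\to P_\beta$ of degree one if $\beta\leq\alpha$, and otherwise all such maps have degree zero. This is a gap, and Proposition \ref{prop:gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wvp}]
Clearly (ii) implies (iii).

\textit{(iii) implies (i).} If WVP fails, there are graphs $g_\alpha$ such that a map $g_\alpha\to g_\beta$ exists if and only if $\alpha\geq\beta$. They are necessarily nonempty. Take $F$ on the locally presentable category of sets with two binary relations.

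For graphs $a$ and $b$, let $a\otimes b$ be the set $a\times b$ with one relation pulled back from each factor. If $a$ and $b$ are nonempty, a map $a\otimes b\to a'\otimes b'$ exists if and only if there are maps $a\to a'$ and $b\to b'$. Indeed, the latter are obtained by fixing one coordinate and projecting. The object $1\otimes1$ is terminal. Therefore
\[
G=F(1\otimes1),\quad N_\alpha=F([\alpha]\otimes g_\alpha),\quad O_\alpha=F([\alpha]\otimes1),\quad P_\alpha=F(1\otimes g_\alpha),
\]
with the maps $t$ to $G$, is a gap in $\Ab$. By Proposition \ref{prop:gap}, (iii) fails.

\textit{(i) implies (ii).} Write $\W=\Eq_L$ and fix $X\to Y$. We will find a one-element solution set.

Every map $X\to Z$ has a test square in which $Z\to V$ is a cofibration. To see this, factor $Z\to V$ as a cofibration followed by an acyclic fibration $V'\to V$, and pull $N$ back to $V'$. Using such squares, define a tower in $X/\M/Y$ by
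\[
P_0=Y,\qquad P_{\alpha+1}=P_\alpha\times_VN\quad\text{for a test square $N\to V$ of }X\to P_\alpha,
\]
taking limits at limit ordinals. By Proposition \ref{prop:test} and transfinite induction, every cofibrant $\W$-factorization maps to every $P_\alpha$.

The category $X/\M/Y$ is locally presentable. By $(\ast)$, there is a map $P_\alpha\to P_{\alpha+1}$ in it for some $\alpha$. Write $P=P_\alpha$, and let $w\colon P\to V$ and $b\colon N\to V$ come from its test square. The components of $P\to P\times_VN$ are a map $e\colon P\to P$ in $X/\M/Y$ and a map $a\colon P\to N$ under $X$, with $ba=we$.

Let $Z_\bullet$ be a cofibrant sequence in $X/\M$ with a levelwise acyclic fibration to
\[
P\xrightarrow{e}P\xrightarrow{e}P\to\cdots,
\]
and let $T=\colim Z_\bullet$. This is a factorization of $X\to Y$. Every cofibrant $\W$-factorization maps to $P$, hence to $Z_0$, hence to $T$. It remains to prove that $X\to T$ is in $\W$.

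We define maps $w_n\colon P\to V_n$ in $\ACof_\W$, starting from $w_0=\id_P$. Given $w_n$, form the pushouts
\[
\begin{tikzcd}
P\ar[r,"a"]\ar[d,"w_n"']&N\ar[r,"b"]\ar[d]&V\ar[d]\\
V_n\ar[r]&N_n\ar[r]&V_{n+1}
\end{tikzcd}
\]
and let $w_{n+1}$ be $w$ followed by $V\to V_{n+1}$. All vertical maps are in $\ACof_\W$, so $w_{n+1}$ is in $\ACof_\W$ and $X\to N_n$ is in $\W$. Since $ba=we$, the $w_n$ form a map of sequences from $(P,e)$ to $V_\bullet$.

Take a cofibrant sequence $\widetilde V_0\to\widetilde N_0\to\widetilde V_1\to\cdots$ in $X/\M$ with a levelwise acyclic fibration to $V_0\to N_0\to V_1\to\cdots$, and let $C$ be its colimit. The maps $X\to\widetilde N_0\to\widetilde N_1\to\cdots$ are cofibrations, and they are in $\W$ by 2-out-of-3. So $X\to C$ is in $\W$. The map $Z_\bullet\to V_\bullet$ lifts to a map $Z_\bullet\to\widetilde V_\bullet$, which is levelwise in $\W$. By Lemma \ref{lem:seq}(ii), its colimit $T\to C$ is in $\W$. Hence $X\to T$ is in $\W$, and Theorem \ref{thm:BF} applies.
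\end{proof}

\section{Applications}\label{sec:app}

Let $\Top$ be the cartesian closed category of compactly generated weak Hausdorff spaces, with internal hom $\Map$. We use its Hurewicz, Quillen and mixed model structures $\Top_\h$, $\Top_\q$ and $\Top_\m$ \cite[Chapter 17]{MP}, \cite{BR}. All three are monoidal, and in $\Top_\h$ every space is fibrant and cofibrant. The mixed structure has the weak homotopy equivalences and the Hurewicz fibrations. Subsets carry the compactly generated subspace topology, so a map from a space in $\Top$ into a subset is continuous if and only if it is continuous into the ambient space.

Write $i_n\colon\partial D^n\to D^n$ for $n\geq0$. For $j\colon A\to B$ and $p\colon E\to F$, write
\[
\langle j,p\rangle\colon\Map(B,E)\to\Map(A,E)\times_{\Map(A,F)}\Map(B,F).
\]
There are two ways of comparing mapping spaces, and we treat them together through the following dictionary.
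\[
\begin{array}{|l|l|l|}
\hline
&\textit{weak mode}&\textit{strong mode}\\ \hline
\text{good equivalence}&\text{weak homotopy equivalence}&\text{homotopy equivalence}\\ \hline
\text{good cofibration}&\text{one of the }i_n&\text{cofibration of }\Top_\h\\ \hline
\text{section}&\text{set-theoretic section}&\text{continuous section}\\ \hline
\end{array}
\]

\begin{lem}\label{lem:modes}
In either mode, the following hold for a map $\pi\colon P\to Q$.
\begin{enumerate}
\item[(i)] If $\pi$ has the rlp against good cofibrations, it is a good equivalence. The converse holds for Hurewicz fibrations.
\item[(ii)] If $\pi$ is a Hurewicz fibration and a good equivalence, then so is $\langle k,\pi\rangle$ for every good cofibration $k$, and $\langle k,\pi\rangle$ has a section.
\item[(iii)] If every $\langle i_n,\pi\rangle$ has a section, then $\pi$ is a good equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
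Parts (i) and (ii) follow from the monoidal model structures $\Top_\q$ and $\Top_\h$. For the section, note that acyclic Serre fibrations are surjective and that all spaces are cofibrant in $\Top_\h$.

In the weak mode, (iii) restates the first part of (i). In the strong mode, the case $n=0$ gives a section $\sigma$ of $\pi$. Apply the section of $\langle i_1,\pi\rangle$ to the pair $(x,\sigma\pi x)$ and the constant path at $\pi x$. This gives a homotopy $\id\simeq\sigma\pi$.
\end{proof}

\paragraph{Left localizations of the Hurewicz and mixed model structures.}
Fix a set of maps $S$ and a mode. A space $V$ is \emph{$S$-local} if $\Map(s,V)$ is a good equivalence for all $s\in S$. A map $f$ is an \emph{$S$-equivalence} if $\Map(f,V)$ is a good equivalence for all $S$-local $V$. The weak mode gives the usual simplicial notions in $\Top_\h$, and the strong mode gives the $(S|\h)$-local notions of \cite[Section 6]{Car}. For $\Top_\m$ one uses derived mapping spaces, so that local spaces and $S$-equivalences are those of $\Top_\q$.

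\begin{thm}\label{thm:top}
For every set of maps $S$, the left Bousfield localizations at $S$ of $\Top_\h$, in either mode, and of $\Top_\m$ exist as model categories. Their fibrant objects are the $S$-local spaces. In the strong mode, the localization of $\Top_\h$ is a cartesian monoidal model category.
\end{thm}

We construct a bounded BF-reflector as a free algebra functor. Using mapping cylinders, we may assume that $S$ consists of cofibrations of $\Top_\h$. Let $J$ be the set of pushout products $s\,\square\,i_n$, with $s\in S$ and $n\geq0$, and write its members as $j\colon A_j\to B_j$.

An \emph{algebra} is a space $V$ with a section $\sigma_j$ of $\Map(j,V)$ for each $j\in J$. Maps of algebras are continuous maps that commute with these sections. We have
\[
\Map(s\,\square\,i_n,V)\cong\langle i_n,\Map(s,V)\rangle,
\]
and $\Map(s,V)$ is a Hurewicz fibration. By Lemma \ref{lem:modes}, $V$ admits an algebra structure if and only if it is $S$-local. In that case each $\Map(j,V)$ is a Hurewicz fibration and a good equivalence.

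\begin{lem}\label{lem:free}
Every space $Z$ has a free algebra $\eta_Z\colon Z\to LZ$, and $L\colon\Top\to\Top$ is bounded.
\end{lem}
\begin{proof}
The forgetful functor from algebras to spaces creates limits, since $\Map(A,-)$ preserves them. Suppose that a subset $V'$ of an algebra $V$ contains the image of $\sigma_j(a)$ whenever it contains the image of $a\colon A_j\to V$. Then the sections restrict to $V'$ and make it a subalgebra. In the strong mode the restrictions are continuous, because their adjoints $\Map(A_j,V')\times B_j\to V'$ are continuous into $V$.

Define \emph{terms} inductively. There is one trivial term, consisting of a single leaf. If $j\in J$, $b\in B_j$ and $(\tau_x)_{x\in A_j}$ is a family of terms, then $(j,b,(\tau_x)_x)$ is a term, whose set of leaves is the disjoint union of those of the $\tau_x$. The induction stops at any infinite regular cardinal larger than all $|A_j|$, so terms form a set. Let $n_\tau$ be the set of leaves of $\tau$.

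Each term defines a partial function $V^{n_\tau}\rightharpoonup V$ on the underlying set of any algebra. The trivial term gives the identity. To evaluate $(j,b,(\tau_x)_x)$, first evaluate all the $\tau_x$. If their values are all defined and form a continuous map $a\colon A_j\to V$, the result is $\sigma_j(a)(b)$. Otherwise it is undefined. Maps of algebras preserve definedness and values.

The values of terms on families of points of a subset form the smallest subalgebra containing it. Hence any map from $Z$ to an algebra factors through a subalgebra whose cardinality is bounded in terms of $Z$ and $J$. Freyd's adjoint functor theorem now gives $LZ$.

By freeness, the inclusion of the subalgebra of $LZ$ generated by $\eta(Z)$ has a section. So every point of $LZ$ is the value of a term on points of $\eta(Z)$. This exhibits $\Hom(*,L-)$ as a quotient of a subfunctor of $\coprod_\tau\Hom(n_\tau,-)$, where $n_\tau$ is discrete. Finally, $\Hom(D,L-)$ is a subfunctor of a power of $\Hom(*,L-)$, so it is bounded by Lemma \ref{lem:bounded}(i).
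\end{proof}

\begin{lem}\label{lem:unit}
The map $\eta_Z$ has the llp against every map $p$ such that all $\langle j,p\rangle$, $j\in J$, have sections. In particular, it is an $S$-equivalence.
\end{lem}
\begin{proof}
The hypothesis on $p$ is stable under base change. So we may assume that the lifting problem consists of $p\colon E\to LZ$ and a lift $Z\to E$ of $\eta_Z$. Let $\kappa_j$ be a section of $\langle j,p\rangle$. The formula $a\mapsto\kappa_j(a,\sigma_j(pa))$ makes $E$ an algebra and $p$ a map of algebras. So $Z\to E$ extends to a map of algebras $LZ\to E$. It is a section of $p$, by uniqueness in the universal property.

Let $V$ be $S$-local and $k$ a good cofibration. The map $\langle j,\Map(k,V)\rangle\cong\langle k,\Map(j,V)\rangle$ has a section by Lemma \ref{lem:modes}(ii). So $\eta_Z$ has the llp against $\Map(k,V)$. Equivalently, $\Map(\eta_Z,V)$ has the rlp against $k$. It is therefore a good equivalence by Lemma \ref{lem:modes}(i).
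\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
\textit{The Hurewicz structure.} The class of $S$-equivalences contains the homotopy equivalences and satisfies 2-out-of-3. An $S$-equivalence between $S$-local spaces is a homotopy equivalence, by the Yoneda lemma applied to $\pi_0\Map$. Now $LZ$ is $S$-local and $\eta_Z$ is an $S$-equivalence. So $f$ is an $S$-equivalence if and only if $Lf$ is a homotopy equivalence, and $Z$ is $S$-local if and only if $\eta_Z$ is a homotopy equivalence. Thus $L$ is a BF-reflector on $\Top_\h$ with the required equivalences and local objects. By Examples \ref{ex:bounded} and Lemma \ref{lem:free}, Theorem \ref{thm:bounded} applies.

\textit{The mixed structure.} Replace the maps in $S$ by inclusions of CW pairs and construct $L$ in the weak mode. Then $LZ$ is $S$-local in $\Top_\q$. The localization of $\Top_\q$ at $S$ exists and is simplicial \cite[Theorem 4.1.1]{Hir}, so the maps in $J$ are acyclic cofibrations in it. Its fibrations therefore satisfy the hypothesis of Lemma \ref{lem:unit}. Hence $\eta_Z$ is an $S$-equivalence of $\Top_\q$. Such an equivalence between local spaces is a weak homotopy equivalence \cite[Theorem 3.2.13]{Hir}. As before, $L$ is a bounded BF-reflector on $\Top_\m$ with the required equivalences and local objects, and Theorem \ref{thm:bounded} applies.

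\textit{The monoidal structure.} In the strong mode, $\Map(K,V)$ is $S$-local whenever $V$ is, for any space $K$. So $K\times-$ preserves $S$-equivalences. Let $k\colon K\to K'$ be a cofibration and $f\colon A\to B$ an acyclic cofibration of the localization. Then $K'\times f$ is a cobase change of the acyclic cofibration $K\times f$ followed by $k\,\square\,f$. By 2-out-of-3, the cofibration $k\,\square\,f$ is an $S$-equivalence. The unit is cofibrant, so this completes the proof.
\end{proof}

\paragraph{Right localizations of the Hurewicz model structure.}
Let $\mathcal K$ be a set of spaces. Call $f$ a \emph{$\mathcal K$-equivalence} if $\Map(K,f)$ is a good equivalence for every $K\in\mathcal K$. In the weak mode, the corresponding localization is obtained in \cite[Section 6]{Car} as a left semimodel category. The strong mode is not treated there.

\begin{thm}\label{thm:topright}
In either mode, the right Bousfield localization of $\Top_\h$ at $\mathcal K$-equivalences exists as a model category.
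\end{thm}
\begin{proof}
The $\mathcal K$-equivalences contain the homotopy equivalences, are closed under retracts and satisfy 2-out-of-3. We check the conditions of Remark \ref{rem:dual}. By Lemma \ref{lem:modes}(i), a Hurewicz fibration is a $\mathcal K$-equivalence if and only if it has the rlp against the maps $K\times k$, with $K\in\mathcal K$ and $k$ a good cofibration. This gives the first condition.

For the second, let $X\to Z\xrightarrow{p}Y$ be a factorization where $p$ is a Hurewicz fibration and a $\mathcal K$-equivalence. For each $j=K\times i_n\colon A_j\to B_j$, Lemma \ref{lem:modes}(ii) gives a section $\kappa_j$ of $\langle j,p\rangle\cong\langle i_n,\Map(K,p)\rangle$. Each $y\colon B_j\to Y$ and $b\in B_j$ determine a partial operation $a\mapsto\kappa_j(a,y)(b)$ on $Z$, of arity $A_j$. These operations are indexed by a set that does not depend on $Z$.

Let $Z'\subseteq Z$ be the smallest subset which contains the image of $X$ and is closed under the operations. Counting terms as in Lemma \ref{lem:free}, its cardinality is bounded in terms of $X$, $Y$ and $\mathcal K$. So only a set of factorizations $Z'$ occur, up to isomorphism. The sections $\kappa_j$ restrict to $Z'$, and hence $Z'\to Y$ is a $\mathcal K$-equivalence by Lemma \ref{lem:modes}(iii). These factorizations form the required set.
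\end{proof}

\end{document}
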